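\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[english]{babel}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Kd}{\mathscr K^d}
\newcommand{\Ktwo}{\mathscr K^2}
\newcommand{\R}{\mathbb R}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sM}{\mathcal M}
\newcommand{\sT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
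\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Representation of random and deterministic valuations\\
  by measures on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Ilienko, Molchanov and Vison\`a proved that a monotone
  $\sigma$-continuous infinitely divisible random valuation with
  independent increments is, up to a deterministic term, the mass that
  a completely random measure assigns to the closed convex sets
  hitting its argument. They conjectured that deterministic valuations
  are represented in the same way by signed measures. We remove
  monotonicity and non-negativity from their theorem, and show that
  the representation extends neither to Gaussian components nor beyond
  infinite divisibility. We then settle the conjecture. For monotone
  valuations, deterministic or random, it is true in dimensions one
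  and two, with the optimal constant $3$ in the planar bound on the
  total variation. It is false in every higher dimension. The
  counterexample is continuous, and it is the variance of a Gaussian
  valuation with independent increments.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Write $\Kd$ for the family of compact convex subsets of $\R^d$, the
empty set included. A function $\phi:\Kd\to\R$ with
$\phi(\emptyset)=0$ is a \emph{valuation} if
\begin{equation}
  \label{eq:additive}
  \phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\end{equation}
whenever $K$, $L$ and $K\cup L$ belong to $\Kd$, see
\cite[Chapter~6]{S14}. It is \emph{monotone} if it is non-decreasing
with respect to inclusion, and \emph{$\sigma$-continuous} if
$K_n\downarrow K$ implies $\phi(K_n)\to\phi(K)$. The classical
theorems of Hadwiger and McMullen describe valuations which are
invariant under a group of motions. No invariance is assumed here.

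Let $\sC$ be the family of non-empty closed convex sets in $\R^d$, and
put
\begin{displaymath}
  \chi_F(K)=\1_{F\cap K\neq\emptyset},\qquad
  \sC_K=\{F\in\sC\colon F\cap K\neq\emptyset\}.
\end{displaymath}
Each $\chi_F$ with $F\in\sC$ is a monotone $\sigma$-continuous
valuation, and one may ask which valuations are superpositions of
these. We say that a signed measure $\mu$ on $\sC$ \emph{represents}
$\phi$ if it is locally finite (of finite total variation on every
$\sC_K$) and
\begin{equation}
  \label{eq:rep}
  \phi(K)=\mu(\sC_K),\quad K\in\Kd.
\end{equation}
Probability measures $\mu$ correspond to random closed convex sets,
whose hitting probabilities were studied by Matheron \cite{ma75}.
Ilienko, Molchanov and Vison\`a \cite{IMV25} described the valuations
on the line. They also proved that every integer-valued monotone
$\sigma$-continuous valuation on the plane is a locally finite sum of
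terms $\pm\chi_F$, where negative terms cannot always be avoided. This
led them to the following conjecture, see
\cite[Conjecture~1.1]{IMV26}.

\begin{conjecture}
  \label{conj}
  Every $\sigma$-continuous valuation which is bounded on the convex
  subsets of each compact set admits a representation \eqref{eq:rep}.
\end{conjecture}

Without monotonicity there is a simple obstruction. Let $g$ be bounded
and continuous, with infinite variation on $[0,1]$, and let $u$ be a
unit vector. The valuation $\phi(K)=g(\max_{x\in K}\langle x,u\rangle)$
is not representable, since \eqref{eq:rep} would make
$t\mapsto\phi([0,tu])$ a function of bounded variation on $[0,1]$. The
real content of the conjecture is therefore the monotone case, from
which its supporting evidence comes.

The main result of \cite{IMV26}, Theorem~5.2 there, is a random
variant of the conjecture. It states that a monotone
$\sigma$-continuous infinitely divisible random valuation has
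independent increments exactly when it is distributed as
\begin{equation}
  \label{eq:IMV}
  \phi+\sum_i r_i\chi_{F_i},
\end{equation}
where $\{(F_i,r_i)\}$ is a Poisson process on $\sC\times(0,\infty)$.
The deterministic part $\phi$ is left as an arbitrary monotone
$\sigma$-continuous valuation. In this paper we determine which
hypotheses of this theorem are needed, and when $\phi$ can be
represented as well.

We first show that monotonicity and non-negativity are not needed, and
that $\sigma$-continuity in probability is enough
(Theorem~\ref{thr:signed}). The jumps may then have either sign and
need not be summable, and a Gaussian component may appear. In no
dimension does the Gaussian component have to come from a random
measure on $\sC$ with independent values
(Example~\ref{ex:gauss-line}). Infinite divisibility cannot be omitted
either (Example~\ref{ex:queue}).

Our main results settle Conjecture~\ref{conj} for monotone valuations:
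\emph{it holds if and only if $d\le2$}. In the plane, the restriction
of a monotone $\sigma$-continuous valuation $\phi$ to a convex body
$W$ is represented by a measure of total variation at most
$3\phi(W)$, and the constant $3$ is optimal
(Theorem~\ref{thr:plane}). Consequently, every monotone
$\sigma$-continuous random valuation on the plane is represented by a
random signed measure, with no assumption of infinite divisibility or
independence (Corollary~\ref{cor:random-plane}). For $d\ge3$ we
construct a bounded continuous monotone valuation which has no
representation, and which is the variance of a Gaussian valuation with
independent increments (Theorem~\ref{thr:counter}). It follows that,
for $d\geq3$, a stationary isotropic infinitely divisible monotone
valuation may fail to have any representation once independence of
increments is dropped (Corollary~\ref{cor:poisson}).

Finally, it is asked in \cite{IMV25} whether the description of
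integer-valued valuations extends beyond the plane. We show that it
fails for $d\ge4$ (Theorem~\ref{thr:integer}). We do not resolve this
last question for $d=3$.

The planar proof turns a valuation into a divergence-free vector field
and follows its trajectories. It is inspired by Smirnov's
decomposition of solenoidal fields into curves \cite{smirnov} and by
the first-variation criterion for monotonicity of Bernig and Fu
\cite{BF11}. The counterexample iterates, on ever smaller scales, a
configuration built on Lov\'asz's orthonormal representation of the
pentagon \cite{lovasz}. The gap between $\sqrt5$ and $2$ which it
exploits is familiar from quantum contextuality \cite{KCBS}. The idea
that branching on many scales obstructs decompositions of surfaces,
though not of curves, comes from Schioppa's unrectifiable normal
currents \cite{schioppa}. No results on currents are used below.

The paper is organised as follows. Section~\ref{sec:basic} contains
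two lemmas on representing measures. Infinitely divisible valuations
are treated in Section~\ref{sec:id}, and the planar case in
Section~\ref{sec:plane}. Section~\ref{sec:gauss} gives the
counterexample for $d\ge3$, and Section~\ref{sec:integer} deals with
integer-valued valuations.

\section{Basic properties of representing measures}
\label{sec:basic}

The space $\sC\cup\{\emptyset\}$ carries the Fell topology, in which
it is compact and metrisable. The family of sets hitting a given
compact set is closed, and the family of sets hitting a given open set
is open, see \cite[Section~1.2]{ma75}. We write $B_r(x)$ for the
closed ball of radius $r$ centred at $x$, and $\sD$ for the countable
family of polytopes with rational vertices, including $\emptyset$.

Let $\|\phi\|$ be the infimum of the total variations $|\mu|(\sC)$
over all $\mu$ representing $\phi$; it is infinite if there are none.
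For $W\in\Kd$, the \emph{restriction} $\phi_W(K)=\phi(K\cap W)$ is
defined and additive on all closed convex sets $K$. If $\mu$
represents $\phi$, then the image of $\mu|_{\sC_W}$ under
$F\mapsto F\cap W$ represents $\phi_W$ and is carried by subsets of
$W$. In particular,
\begin{equation}
  \label{eq:restriction}
  \|\phi_W\|\le|\mu|(\sC_W).
\end{equation}

The first lemma shows that representations survive approximation.

\begin{lemma}
  \label{lemma:limit}
  Let $\phi$ be a monotone $\sigma$-continuous valuation, and let
  $\mu_n$ be signed measures on $\sC$ with
  $\limsup_n|\mu_n|(\sC)\le M<\infty$. Assume that
  \begin{equation}
    \label{eq:sandwich}
    \phi(K)\le\liminf_n\mu_n(\sC_P)\le\limsup_n\mu_n(\sC_P)\le\phi(L)
  \end{equation}
  for all non-empty $K,L\in\Kd$ and all polytopes $P$ with
  $K\subset\inter P$ and $P\subset\inter L$. Then $\phi$ is
  represented by a measure $\mu$ with $|\mu|(\sC)\le M$, which is
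  non-negative if all $\mu_n$ are.
\end{lemma}
\begin{proof}
  Along a subsequence, the positive and negative parts of $\mu_n$
  converge weakly on $\sC\cup\{\emptyset\}$ to measures $\mu'$ and
  $\mu''$. Let $\mu$ be the restriction of $\mu'-\mu''$ to $\sC$. Fix
  a non-empty $K$, put $L=K+B_\eps(0)$, and take $P$ as in the
  statement. The boundary of $\sC_P$ consists of sets which hit $P$
  and miss $\inter P$. These families are disjoint for different
  dilates of $P$ about an interior point. Hence, after a slight
  dilation, $\sC_P$ is a continuity set of $\mu'$ and $\mu''$, and so
  $\phi(K)\le\mu(\sC_P)\le\phi(L)$. As $\eps\downarrow0$, we have
  $\phi(L)\to\phi(K)$. Moreover, $\mu(\sC_P)\to\mu(\sC_K)$, because
  $\sC_K\subset\sC_P\subset\sC_L$ and $\sC_L\downarrow\sC_K$.
\end{proof}

Although a representing measure is not unique, some of its values are
determined by $\phi$. For $z=(x,u)\in\R^d\times\mathbb S^{d-1}$, let
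\begin{displaymath}
  \sT_z=\{F\in\sC\colon x\in F,\ \langle y-x,u\rangle\le0
  \text{ for all }y\in F\}
\end{displaymath}
be the family of sets having $u$ as an outer normal at $x$. If
$z'=(x',u')$, then clearly
\begin{equation}
  \label{eq:conflict}
  \langle x'-x,u\rangle>0\quad\Longrightarrow\quad
  \sT_z\cap\sT_{z'}=\emptyset.
\end{equation}

\begin{lemma}
  \label{lemma:contact}
  If $\mu$ represents $\phi$, then $\mu(\sT_z)$ equals
  \begin{displaymath}
    c_\phi(z)=\lim_{r\downarrow0}\lim_{h\downarrow0}
    \Big[\phi\big(B_r(x)\big)
    -\phi\big(\{y\in B_r(x)\colon\langle y-x,u\rangle\ge h\}\big)\Big].
  \end{displaymath}
  In particular, $c_\phi(z)\ge0$ if $\phi$ is monotone. If each
  $F\in\sC$ belongs to at most $\alpha$ of the families
  $\sT_{z_1},\dots,\sT_{z_N}$, then the positive part of $\mu$
  satisfies
  \begin{equation}
    \label{eq:lower}
    \mu^+(\sC)\ge\frac1\alpha\sum_{j=1}^N c_\phi(z_j).
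  \end{equation}
\end{lemma}
\begin{proof}
  For $\phi=\chi_F$, the double limit is zero if $x\notin F$. If
  $x\in F$, then, by convexity, $F$ meets the open half-space
  $\{y\colon\langle y-x,u\rangle>0\}$ if and only if it meets it
  inside $B_r(x)$. Thus the double limit is $\1_{F\in\sT_z}$. The
  first claim follows by dominated convergence, and \eqref{eq:lower}
  follows by integrating $\sum_j\1_{\sT_{z_j}}\le\alpha$ with respect
  to $\mu^+$.
\end{proof}

\section{Infinitely divisible valuations with independent increments}
\label{sec:id}

Following \cite{IMV26}, a \emph{random valuation} is a real-valued
process $\Phi$ indexed by $\Kd$ for which $\Phi(\emptyset)=0$ and each
instance of \eqref{eq:additive} hold almost surely. It has
\emph{independent increments} if the variables
$\Phi(K_j)-\Phi(K_{j-1})$, $j=1,\dots,n$, are independent for every
chain $\emptyset=K_0\subset K_1\subset\dots\subset K_n$ in $\Kd$. We
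call $\Phi$ \emph{infinitely divisible} (ID) if all its
finite-dimensional distributions are infinitely divisible. The
underlying probability space is assumed to be complete.

Let $\nu$ be a measure on $\sC\times(\R\setminus\{0\})$ such that
\begin{equation}
  \label{eq:nu}
  \int\min(1,r^2)\chi_F(K)\,\nu(d(F,r))<\infty,\quad K\in\Kd,
\end{equation}
and let $N$ be a Poisson process with intensity $\nu$. The compensated
integral
\begin{displaymath}
  Z_\nu(\sM)=\int_{\sM\times(\R\setminus\{0\})}
  r\,\big[N(d(F,r))-\1_{|r|\le1}\,\nu(d(F,r))\big]
\end{displaymath}
is defined for Borel sets $\sM$ contained in some $\sC_K$. It is a
\emph{completely random measure}, by which we mean that it is
$\sigma$-additive in probability and has independent values on
disjoint sets. Therefore, $K\mapsto Z_\nu(\sC_K)$ is an ID valuation
which has independent increments and is $\sigma$-continuous in
probability.

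\begin{theorem}
  \label{thr:signed}
  Let $\Phi$ be an ID random valuation which is $\sigma$-continuous in
  probability. Then $\Phi$ has independent increments if and only if
  it has the same finite-dimensional distributions as
  \begin{equation}
    \label{eq:signed}
    \phi(K)+G(K)+Z_\nu(\sC_K),\quad K\in\Kd.
  \end{equation}
  Here $\phi$ is a deterministic $\sigma$-continuous valuation, $\nu$
  satisfies \eqref{eq:nu}, and $G$ is a centred Gaussian valuation
  which has independent increments, is $\sigma$-continuous in
  probability, and is independent of $Z_\nu$. The valuation $\phi$,
  the measure $\nu$ and the distribution of $G$ are unique.
\end{theorem}
\begin{proof}
  Only necessity and uniqueness require a proof. The restriction of
  $\Phi$ to the countable family $\sD$ has a $\sigma$-finite L\'evy
  measure $\Lambda$ on $\R^{\sD}\setminus\{0\}$, whose projections,
  with the origin removed, are the L\'evy measures of the
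  finite-dimensional distributions, see \cite[Theorem~2.8]{rosinski}.
  L\'evy measures are transported by linear maps, and the L\'evy
  measure of a vector with independent components is carried by the
  coordinate axes, see \cite[Proposition~11.10 and
  Exercise~12.10]{sato}. Hence $\Lambda$-almost every $\psi$ vanishes
  at $\emptyset$, is additive on $\sD$, and satisfies
  \begin{displaymath}
    \psi(L)=0\quad\text{or}\quad\psi(K)=\psi(L)
    \qquad\text{for all }L\subset K\text{ in }\sD.
  \end{displaymath}
  As in the proof of \cite[Theorem~5.2]{IMV26}, this makes $\psi$
  two-valued, since any two members of $\sD$ lie in a third one. Thus
  $\psi=r\eta$, where $r\ne0$ and $\eta$ is a monotone additive
  function on $\sD$ with values in $\{0,1\}$.

  We do not know that $\eta$ is $\sigma$-continuous, so we regularise
  it. Put
  \begin{displaymath}
    F=\{x\in\R^d\colon\eta(P)=1\text{ for all }P\in\sD
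    \text{ with }x\in\inter P\}.
  \end{displaymath}
  This set is closed. We claim that
  \begin{equation}
    \label{eq:eta}
    \eta(P_n)\downarrow\chi_F(K)\quad\text{whenever }
    K\in\Kd,\ P_n\in\sD,\ P_n\downarrow K,\ K\subset\inter P_n.
  \end{equation}
  If $F$ hits $K$, then $\eta(P_n)=1$ for all $n$. Conversely, let
  $\eta(P_n)=1$ for all $n$. When a polytope with $\eta=1$ is cut by a
  rational hyperplane, one of the two parts has $\eta=1$. So there are
  $Q_n\in\sD$ of diameter at most $1/n$ with $Q_n\subset P_n$ and
  $\eta(Q_n)=1$. A subsequence converges to a point $x\in K$. Every
  $P\in\sD$ with $x\in\inter P$ contains some $Q_n$, so that $x\in F$.
  This proves \eqref{eq:eta}. It follows that $F\ne\emptyset$ and that
  $\psi\mapsto(F,r)$ is measurable.

  To see that $F$ is convex, let $x,y\in F$ be distinct, and let
  $P\in\sD$ contain a point of $[x,y]$ in its interior. Choose a
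  rational hyperplane $H$ which strictly separates $x$ from $y$ and
  meets $[x,y]$ in $\inter P$. Choose $Q\in\sD$ with
  $[x,y]\subset\inter Q$, so thin that $Q\cap H\subset P$. Then
  $\eta=1$ on $Q$ and on both parts into which $H$ cuts $Q$.
  Additivity gives $\eta(Q\cap H)=1$, whence $\eta(P)=1$. Thus
  $[x,y]\subset F$.

  Let $\nu$ be the image of $\Lambda$ under $\psi\mapsto(F,r)$. It
  satisfies \eqref{eq:nu}, since $|r|\chi_F(K)\le|\psi(P)|$ if
  $K\subset\inter P$. Fix non-empty $K_1,\dots,K_m\in\Kd$, and take
  $P_{j,n}\downarrow K_j$ as in \eqref{eq:eta}. The characteristic
  function of $(\Phi(P_{j,n}))_{j\le m}$ at $y\in\R^m$ is the product
  of a Gaussian characteristic function and
  \begin{equation}
    \label{eq:jump-part}
    \exp\int\big(e^{irS_n}-1-irS_n\1_{|r|\le1}\big)\,d\Lambda,
    \qquad S_n=\sum_{j}y_j\eta(P_{j,n}).
  \end{equation}
  The integrand is dominated by a constant multiple of
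  $\sum_j\min(1,\psi(P_{j,1})^2)$. By \eqref{eq:eta}, the expression
  \eqref{eq:jump-part} converges to the characteristic function of
  $(Z_\nu(\sC_{K_j}))_{j\le m}$, which has no zeros. Since
  $\Phi(P_{j,n})\to\Phi(K_j)$ in probability, the Gaussian factors
  converge to a continuous function, which is then a Gaussian
  characteristic function. Being quotients of the characteristic
  functions of two processes, these limits are consistent and define a
  Gaussian process $\phi+G$ with mean $\phi$. This gives
  \eqref{eq:signed}. Additivity, independence of increments and
  $\sigma$-continuity in probability pass to $\phi+G$ on dividing
  characteristic functions, and they yield the stated properties of
  $\phi$ and $G$.

  Uniqueness is obtained as in \cite[Remark~5.5]{IMV26}. The
  restriction of the L\'evy measure of $(\Phi(K_j))_{j\le m}$ to the
  diagonal gives $\nu((\sC_{K_1}\cap\dots\cap\sC_{K_m})\times\cdot)$.
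  These values determine $\nu$, and hence $\phi$ and the distribution
  of $G$.
\end{proof}

If $\Phi$ is non-negative, then $G=0$, the measure $\nu$ is carried by
$\{r>0\}$, and \eqref{eq:nu} holds with $r$ in place of $r^2$. The
compensator can then be absorbed into $\phi$, and \eqref{eq:signed}
becomes \eqref{eq:IMV}. The next example shows that infinite
divisibility does not follow from the other hypotheses of
\cite[Theorem~5.2]{IMV26}.

\begin{example}
  \label{ex:queue}
  In a stationary $M/M/1$ queue, let $\Phi([a,b])$ be the number of
  customers whose closed sojourn interval meets $[a,b]$. This is a
  stationary monotone $\sigma$-continuous random valuation on the
  line. Consider a chain with smallest non-empty member $[a,b]$.
  Almost surely, $\Phi([a,b])$ is the queue length at $a$ plus the
  number of arrivals in $(a,b]$. The further increments count arrivals
  in disjoint intervals after $b$ and departures in disjoint intervals
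  before $a$. By Burke's theorem \cite[Theorem~2.1]{kelly}, the queue
  length at $a$, the departures before $a$ and the arrivals after $a$
  are independent, and the last two are Poisson processes. So $\Phi$
  has independent increments.

  Suppose that $\Phi$ is ID, so that it has the form \eqref{eq:IMV}.
  The variables $\Phi([a,b])-\Phi(\{a\})$ and
  $\Phi([a,b])-\Phi(\{b\})$ are Poisson. Hence, for $\nu$-almost every
  $(F,r)$ with $r\ne1$, the interval $F$ has no end-points, that is,
  $F=\R$. The geometric distribution of $\Phi(\{0\})$ has a L\'evy
  measure which charges $r=2$. Thus, with positive probability,
  $\Phi(\{n\})\ge2$ for all integers $n$, contrary to the ergodicity
  of the queue. Composing $\Phi$ with the projection onto a line gives
  such an example in every dimension.
\end{example}

\section{Monotone valuations on the plane}
\label{sec:plane}

\begin{theorem}
  \label{thr:plane}
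  For $d\le2$, a valuation admits a representation \eqref{eq:rep} if
  and only if it is the difference of two monotone $\sigma$-continuous
  valuations. If $\phi$ is a monotone $\sigma$-continuous valuation on
  $\Ktwo$, then
  \begin{equation}
    \label{eq:three}
    \|\phi_W\|\le3\phi(W),\quad W\in\Ktwo,
  \end{equation}
  and $3$ cannot be replaced by a smaller constant.
\end{theorem}

The case of the line follows quickly from \cite[Section~4]{IMV25}. It
is shown there that a monotone $\sigma$-continuous valuation has the
form $\phi([a,b])=g_+(b)-g_-(a)$, where $g_-\le g_+$ are
non-decreasing, $g_-$ is left-continuous and $g_+$ is
right-continuous. The closed interval
$F_s=\{x\colon g_-(x)\le s\le g_+(x)\}$ hits $[a,b]$ if and only if
$g_-(a)\le s\le g_+(b)$; in this case it contains the smallest
$x\ge a$ with $g_+(x)\ge s$. Hence $\phi$ is represented by a
non-negative measure, namely the image of the Lebesgue measure on
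$\{s\colon F_s\ne\emptyset\}$ under $s\mapsto F_s$.

In the plane, we write points as $(x,t)$ and regard the $t$-axis as
vertical. Let $K^\uparrow=K+(\{0\}\times[0,\infty))$. Negative masses
turn out to be unnecessary for valuations which depend only on
$K^\uparrow$.

\begin{proposition}
  \label{prop:up}
  Let $\phi$ be a monotone $\sigma$-continuous valuation on $\Ktwo$,
  and let $W\in\Ktwo$. Then $\psi(K)=\phi_W(K^\uparrow)$ is
  represented by a non-negative measure of total mass at most
  $m=\phi(W)$.
\end{proposition}
\begin{proof}
  If $K\cup L$ is convex and $C$ is a convex set, then
  $(K\cap L)+C=(K+C)\cap(L+C)$. Hence $K\mapsto\phi_W(K+C)$ is a
  monotone $\sigma$-continuous valuation for every closed convex $C$.
  In particular, this applies to $\psi$. An integer $n\ge1$ is fixed
  in the first four steps.

  \smallskip\noindent
  \textsl{Step 1: smoothing.} Let $C_n=\{(x,t)\colon t\ge n|x|\}$ and
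  $\theta(K)=\phi_W(K+C_n)$. Being monotone and $\sigma$-continuous,
  $\theta$ is upper semicontinuous. Let
  $g=(\alpha,\beta,\gamma)\in\R^3$ act on the plane by
  $g(x,t)=(x+\alpha,t+\beta+\gamma x)$. Take a smooth probability
  density $\kappa$ supported by $[-1/n,1/n]^3$, and define the
  monotone valuation
  \begin{displaymath}
    \psi_n(K)=\int\theta(gK)\kappa(g)\,dg.
  \end{displaymath}
  The linear part of $g$ maps $C_{n+1}$ into $C_n$ if $|\gamma|\le1$.
  Therefore,
  \begin{equation}
    \label{eq:order}
    \psi_n(K)\le\psi_n(L)\quad\text{if }K\subset L+C_{n+1}.
  \end{equation}
  For non-empty sets $K$ in a fixed vertical strip of finite width, we
  have $\psi_n(K)=0$ if $K$ lies high enough, and $\psi_n(K)=m$ if $K$
  lies low enough.

  \smallskip\noindent
  \textsl{Step 2: an integral formula.} For $z=(x,t,s)$ and $h\ge0$,
  let $S_h(z)$ be the segment from $(x-h,t-sh)$ to $(x,t)$. Then
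  $gS_h(z)=S_h(gz)$, where $gz=(x+\alpha,t+\beta+\gamma x,s+\gamma)$.
  For every bounded Borel function $q$ on $\R^3$,
  \begin{displaymath}
    \int q(gz)\kappa(g)\,dg
    =\int q(x',t',s')\,\kappa\big(x'-x,\,t'-t-(s'-s)x,\,s'-s\big)
    \,dx'dt'ds'
  \end{displaymath}
  is smooth in $z$. Taking $q=\theta(S_0(\cdot))$ and
  $q=\lim_{h\to\infty}\theta(S_h(\cdot))$ shows that
  \begin{displaymath}
    f(x,t)=\psi_n(\{(x,t)\})\quad\text{and}\quad
    A(z)=\lim_{h\to\infty}\psi_n(S_h(z))
  \end{displaymath}
  are smooth. Put $D=\partial_x+s\partial_t$ and $\ell=DA$. Let
  $[p,p']$ be a segment of slope $s$ with left end-point $p$. By
  additivity,
  \begin{equation}
    \label{eq:segment}
    \psi_n([p,p'])-f(p)=A(p',s)-A(p,s)=\int_{[p,p']}\ell(x,t,s)\,dx.
  \end{equation}

  For a convex piecewise linear function $u$ on $[a,b]$, let $J(u)$ be
  the value of $\psi_n$ on the convex hull of the graph of $u$. By
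  \eqref{eq:order}, $J$ is non-increasing in $u$, and $\psi_n(P)=J(u)$
  for every polygon $P$ whose lower boundary is the graph of $u$. Cut
  such a polygon by vertical lines through the break points of $u$. By
  \eqref{eq:order}, each piece has the same value as its lower edge,
  and each cut has the same value as its lowest point. Additivity and
  \eqref{eq:segment} yield
  \begin{equation}
    \label{eq:J}
    J(u)=f(a,u(a))+\int_a^b\ell(x,u(x),u'(x))\,dx.
  \end{equation}

  \smallskip\noindent
  \textsl{Step 3: a continuity equation.} With subscripts denoting
  partial derivatives, put
  \begin{displaymath}
    \rho=\ell_{ss},\qquad\tau=D\ell_s-\ell_t.
  \end{displaymath}
  Both functions are non-negative. Indeed, fix $(x_0,t_0,s_0)$, and on
  $[x_0-h,x_0+h]$ let $\lambda(x)=t_0+s_0(x-x_0)$ and
  $w(x)=h-|x-x_0|$. Then $J(\lambda-\eps w)\ge J(\lambda)$ for
  $\eps\ge0$. Dividing the difference by $h$ and letting
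  $h\downarrow0$ in \eqref{eq:J} gives
  \begin{displaymath}
    \ell(x_0,t_0,s_0-\eps)+\ell(x_0,t_0,s_0+\eps)\ge2\ell(x_0,t_0,s_0),
  \end{displaymath}
  so that $\rho\ge0$. Differentiating instead at $\eps=0$ and
  integrating by parts gives
  \begin{displaymath}
    0\le-\int(\ell_tw+\ell_sw')\,dx
    =\int\tau(x,\lambda(x),s_0)\,w(x)\,dx.
  \end{displaymath}
  Since $h$ is arbitrary, $\tau\ge0$. Moreover, direct differentiation
  shows that
  \begin{equation}
    \label{eq:continuity}
    \tau_s=D\rho.
  \end{equation}

  By \eqref{eq:order}, a segment of slope $s$ with $|s|\ge n+1$ has
  the same value as its lower end-point. Thus \eqref{eq:segment} gives
  $\ell=0$ for $s\ge n+1$ and $\ell=f_x+sf_t$ for $s\le-n-1$.
  Consequently, $\rho=\tau=0$ for $|s|>n+1$, and
  \begin{equation}
    \label{eq:moments}
    \ell(x,t,s)=\int(s'-s)^+\rho(x,t,s')\,ds',\qquad
    -f_t(x,t)=\int\rho(x,t,s)\,ds.
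  \end{equation}
  By the last observation of Step~1, $\ell=0$ if $x$ and $s$ are
  bounded and $|t|$ is large. Hence the restrictions of $\rho$ and
  $\tau$ to $[-n,n]\times\R^2$ have compact support. The same
  observation and \eqref{eq:moments} show that
  $\rho(x,\cdot,\cdot)$ has integral $m$.

  \smallskip\noindent
  \textsl{Step 4: concave trajectories.} Let $v_0$ be an affine
  function whose two coefficients are independent standard normal
  variables, and let $\rho_0(x,\cdot,\cdot)$ be the density of
  $(v_0(x),v_0'(x))$. Then $\rho_0>0$ and $D\rho_0=0$. Put
  $\tilde\rho=\rho+\rho_0/n$ and $k=\tau/\tilde\rho$. On
  $[-n,n]\times\R^2$, the function $k$ is smooth, non-negative and
  compactly supported, and \eqref{eq:continuity} reads
  \begin{displaymath}
    \partial_x\tilde\rho+\partial_t(s\tilde\rho)
    +\partial_s(-k\tilde\rho)=0.
  \end{displaymath}
  This is the Liouville equation for $v''=-k(x,v,v')$. The solutions
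  $v$ exist on $[-n,n]$ and are concave. Let $\pi$ be the measure on
  them under which $(v(-n),v'(-n))$ has density
  $\tilde\rho(-n,\cdot,\cdot)$. Then $\pi$ has mass $m+1/n$, and
  $(v(x),v'(x))$ has density $\tilde\rho(x,\cdot,\cdot)$ for every
  $x\in[-n,n]$.

  Let $P$ be a polygon with lower boundary $u$ on
  $[a,b]\subset[-n,n]$. Let $H$ be a smooth distribution function
  whose density is supported by $[-\eps,0]$. The concave function
  $v-u$ increases up to its maximum and does not increase afterwards.
  Therefore,
  \begin{displaymath}
    H\big(\max_{[a,b]}(v-u)\big)=H(v(a)-u(a))
    +\int_a^bH'(v-u)\,(v'-u')^+\,dx.
  \end{displaymath}
  Integrate this identity with respect to $\pi$, and split
  $\tilde\rho$ into its two summands on the right-hand side. By
  \eqref{eq:moments} and \eqref{eq:J}, the contribution of $\rho$ is
  \begin{displaymath}
    \int H'(y)\Big[f(a,u(a)+y)+\int_a^b\ell(x,u+y,u')\,dx\Big]dy
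    =\int H'(y)J(u+y)\,dy.
  \end{displaymath}
  By the same identity applied to $v_0$, the contribution of
  $\rho_0/n$ is $n^{-1}\E H(\max(v_0-u))$, which lies in $[0,1/n]$.
  Let $\mu_n$ be the image of $\pi$ under the map which sends $v$ to
  the convex set $\{(x,t)\colon|x|\le n,\ t\le v(x)\}$. This set hits
  $P$ if and only if $\max(v-u)\ge0$. Since $J(u+y)$ is continuous in
  $y$, letting $\eps\downarrow0$ yields
  \begin{equation}
    \label{eq:approx}
    0\le\mu_n(\sC_P)-\psi_n(P)\le1/n.
  \end{equation}

  \smallskip\noindent
  \textsl{Step 5: passage to the limit.} Let $K\subset\inter P$ and
  $P\subset\inter L$. For large $n$, we have $K\subset gP\subset L$
  for all $g\in[-1/n,1/n]^3$, so that
  \begin{displaymath}
    \psi(K)\le\psi_n(P)\le\phi_W(L+C_n).
  \end{displaymath}
  The right-hand side converges to $\psi(L)$, because
  $L+C_n\downarrow L^\uparrow$. In view of \eqref{eq:approx},
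  Lemma~\ref{lemma:limit} applies with $M=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:plane}]
  Let $\phi$ be monotone and $\sigma$-continuous. Define
  $K^\downarrow$ by analogy with $K^\uparrow$. Then
  $K^\uparrow\cap K^\downarrow=K$ and
  $K^\uparrow\cup K^\downarrow=I_K\times\R$, where $I_K$ is the
  projection of $K$ onto the $x$-axis. Hence
  \begin{displaymath}
    \phi_W(K)=\phi_W(K^\uparrow)+\phi_W(K^\downarrow)
    -\phi_W(I_K\times\R).
  \end{displaymath}
  Each of the three terms is represented by a non-negative measure of
  mass at most $\phi(W)$. For the first two, this is
  Proposition~\ref{prop:up} and its mirror image. For the third, apply
  the result for the line to $I\mapsto\phi_W(I\times\R)$ and replace
  intervals by vertical strips. This proves \eqref{eq:three}.

  Cutting $K$ along the vertical and then the horizontal lines of the
  integer grid gives
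  \begin{equation}
    \label{eq:grid}
    \phi=\sum_Q(-1)^{d-\dim Q}\phi_Q,
  \end{equation}
  where $Q$ runs over the closed faces of the grid, of all dimensions.
  Each $\phi_Q$ is represented by a finite signed measure carried by
  subsets of $Q$. The corresponding alternating sum of measures is
  locally finite and represents $\phi$. So differences of monotone
  $\sigma$-continuous valuations are representable. The converse
  follows from the Jordan decomposition of $\mu$.

  For optimality, we extend the three-segment example of
  \cite[Section~3]{IMV25}. Let $p_1,\dots,p_{2k+1}$ be equally spaced
  points on the unit circle, let $W=B_1(0)$, and put
  \begin{displaymath}
    \phi=\sum_{j=1}^{2k+1}\chi_{[0,p_j]}-k\chi_{\{0\}}.
  \end{displaymath}
  If $0\in K$, then $\phi(K)=k+1$. Otherwise, $K$ lies in an open
  half-plane bounded by a line through the origin, and $\phi(K)$ is
  the number of segments hit by $K$, which is at most $k+1$. Thus
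  $\phi=\phi_W$ is monotone. Let $u_j$ be $p_j$ rotated by a right
  angle anticlockwise, and let $z_j=(p_j,u_j)$. Then $c_\phi(z_j)=1$.
  For $i\ne j$, the numbers $\langle p_i-p_j,u_j\rangle$ and
  $\langle p_j-p_i,u_i\rangle$ are non-zero and have opposite signs.
  So the families $\sT_{z_j}$ are disjoint by \eqref{eq:conflict}. Any
  finite $\mu$ representing $\phi$ satisfies $\mu(\sC)=k+1$, and
  $\mu^+(\sC)\ge2k+1$ by \eqref{eq:lower}. Hence
  $\|\phi_W\|\ge3k+1$, while $\phi(W)=k+1$.
\end{proof}

\begin{corollary}
  \label{cor:random-plane}
  Let $d\le2$, and assume that almost all realisations of $\Phi$ are
  monotone $\sigma$-continuous valuations. Then there is a locally
  finite random signed measure $Z$ on $\sC$, defined on the same
  probability space, such that almost surely $\Phi(K)=Z(\sC_K)$ for
  all $K\in\Kd$.
\end{corollary}
\begin{proof}
  Fix a face $Q$ of the integer grid. The pairs $(\mu',\mu'')$ of
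  finite measures on the compact space of non-empty closed convex
  subsets of $Q$ form a Polish space. The conditions
  \begin{displaymath}
    \mu'(\sC_P)-\mu''(\sC_P)=\Phi(P\cap Q),\quad P\in\sD,
  \end{displaymath}
  define a measurable subset of its product with the probability
  space. Almost all sections of this subset are non-empty by
  Theorem~\ref{thr:plane}. As the probability space is complete, there
  is a measurable selection, see \cite[Theorem~III.22]{CV77}. By
  $\sigma$-continuity, the selected measure $\mu'-\mu''$ represents
  $\Phi_Q$. It remains to use \eqref{eq:grid}.
\end{proof}

Theorem~\ref{thr:plane} also completes \eqref{eq:IMV} for $d\le2$. The
deterministic part is represented too, so that the whole valuation is
distributed as $Z(\sC_K)$ for a signed completely random measure $Z$.

\section{Gaussian valuations and non-representability}
\label{sec:gauss}

Gaussian valuations with independent increments can be built from
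orthogonal projections, and these need not commute. We write $I$ for
the identity operator.

\begin{definition}
  A \emph{projection valuation} on a Euclidean space is a finite sum
  $\Pi=\sum_j\chi_{F_j}M_j$, with non-empty $F_j\in\Kd$ and linear
  operators $M_j$, such that each $\Pi(K)$ is an orthogonal projection
  and $\Pi(K)\le\Pi(L)$ for $K\subset L$. It is \emph{supported by}
  $B$ if all $F_j$ are subsets of $B$.
\end{definition}

The increments of $\Pi$ along a chain are mutually orthogonal
projections. Hence, if $\xi$ is a fixed vector and $\zeta$ is a
standard Gaussian vector, then $G(K)=\langle\Pi(K)\xi,\zeta\rangle$ is
a Gaussian valuation with independent increments. Its variance is the
monotone valuation $\langle\Pi(K)\xi,\xi\rangle$.

Suppose, on the other hand, that a Gaussian valuation $G$ is
distributed as $Z(\sC_K)$ plus a deterministic term, where $Z$ is a
completely random measure. By Cram\'er's theorem, all $Z(\sM)$ are
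Gaussian. Thus $\mu(\sM)=\Var Z(\sM)$ defines a locally finite
non-negative measure, and
\begin{equation}
  \label{eq:cov}
  \operatorname{Cov}(G(K),G(L))=\mu(\sC_K\cap\sC_L),\quad K,L\in\Kd.
\end{equation}

\begin{example}
  \label{ex:gauss-line}
  Let $d=1$. Let $\xi\in\R^2$ be a unit vector, and let $E'$ and $E''$
  be the projections onto the lines which make angles $\pm\pi/3$ with
  $\xi$. An interval which hits $[0,3]$ cannot miss both $[1,3]$ and
  $[0,2]$, and so
  \begin{displaymath}
    \Pi=\chi_{[0,3]}I-(\chi_{[0,3]}-\chi_{[1,3]})(I-E')
    -(\chi_{[0,3]}-\chi_{[0,2]})(I-E'')
  \end{displaymath}
  is a projection valuation. The covariance of $G(\{0\})$ and
  $G(\{3\})$ is $\langle E'\xi,E''\xi\rangle=-1/8$, which is
  incompatible with \eqref{eq:cov}. Projecting onto a line transfers
  the example to $\R^d$. Thus, in every dimension, the term $G$ in
  \eqref{eq:signed} cannot in general be absorbed into a completely
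  random measure.
\end{example}

For $d\ge3$, even the variance may have no representation, signed or
not.

\begin{theorem}
  \label{thr:counter}
  For every $d\ge3$, there is a bounded monotone valuation $\phi$ on
  $\Kd$, continuous in the Hausdorff metric and equal to its
  restriction to the unit ball, which is not represented by any
  locally finite signed measure on $\sC$. Moreover, $\phi(K)=\Var G(K)$
  for a mean-square continuous centred Gaussian valuation $G$ with
  independent increments.
\end{theorem}

Below, the index $i$ is taken modulo $5$. Following \cite{lovasz},
consider the unit vectors $\xi=(1,0,0)$ and
\begin{displaymath}
  e_i=\Big(\cos\vartheta,\ \sin\vartheta\cos\frac{4\pi i}5,\
  \sin\vartheta\sin\frac{4\pi i}5\Big),\qquad\cos^2\vartheta=5^{-1/2}.
\end{displaymath}
Since $\cos(4\pi/5)=-(1+\sqrt5)/4$, the projections $E_i$ onto the
lines $\R e_i$ satisfy
\begin{equation}
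  \label{eq:umbrella}
  E_iE_{i+1}=0,\qquad\langle E_i\xi,\xi\rangle=5^{-1/2}.
\end{equation}
Let $\xi_k=\xi^{\otimes k}\in(\R^3)^{\otimes k}$, with $\xi_0=1\in\R$.

\begin{lemma}
  \label{lemma:pentagon}
  Let $d\ge3$ and $k\ge0$. Let $A\subset B$ be convex bodies with
  non-empty interiors. Assume that $A\in\sT_z$, where $z=(x,u)$ and
  $x\in\inter B$, and let $U$ be a neighbourhood of $z$ in
  $\R^d\times\mathbb S^{d-1}$. Then there are a projection valuation
  $\Pi$ on $(\R^3)^{\otimes k}$, supported by $B$ and with
  $\Pi\ge\chi_AI$, and pairs $z_j\in U$, $j=1,\dots,5^k$, such that
  \begin{enumerate}
  \item[(i)] the valuation $\phi=\langle\Pi\xi_k,\xi_k\rangle$
    satisfies $c_\phi(z_j)\ge5^{-k/2}$ for all $j$;
  \item[(ii)] each $F\in\sC$ belongs to $\sT_{z_j}$ for at most $2^k$
    indices $j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $k=0$, take $\Pi=\chi_A$ and $z_1=z$. Let $k\ge1$, and assume
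  that the claim holds for $k-1$. We may take $U$ to be open.

  We first construct five caps near $x$. Let $Q$ be a two-dimensional
  regular pentagon with centre $x+hu$ and circumradius $h$, lying in
  the hyperplane $\{y\colon\langle y-x,u\rangle=h\}$. This is where
  $d\ge3$ is used. Take $h>0$ so small that $Q\subset B$ and
  $Q\times\{u\}\subset U$, and put $P=\conv(A\cup Q)\subset B$. Let
  $Q_i$ be the edges of $Q$ in cyclic order, and let $n_i$ be their
  outer normals in the plane of $Q$. Let $u_i$ be the unit vector in
  the direction of $u+\eps n_i$. For small $\eps>0$, we have
  $Q\times\{u_i\}\subset U$, and the affine function
  \begin{displaymath}
    \delta_i(y)=\max_{p\in Q}\langle p,u_i\rangle-\langle y,u_i\rangle
  \end{displaymath}
  is positive on $A$. It is then non-negative on $P$ and vanishes
  there exactly on $Q_i$. Put $A_i=\{y\in P\colon\delta_i(y)\ge\gamma\}$.
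  By compactness, for all sufficiently small $\gamma>0$,
  \begin{equation}
    \label{eq:caps}
    A\subset A_i,\qquad
    (P\setminus A_i)\cap(P\setminus A_j)=\emptyset
    \quad\text{if }j\notin\{i-1,i,i+1\}.
  \end{equation}

  Let $p_i$ be the common vertex of $Q_i$ and $Q_{i+1}$. At the other
  vertex of $Q_{i+1}$ we have $\delta_{i+1}=0<\delta_i$. So there is
  $q_i\in\inter P$ with $0<\delta_{i+1}(q_i)<\delta_i(q_i)$. For small
  $\gamma$, the point
  \begin{displaymath}
    x_i=p_i+\frac{\gamma}{\delta_i(q_i)}(q_i-p_i)
  \end{displaymath}
  lies in $\inter P$, and $(x_i,u_i)\in U$. Furthermore,
  $\delta_i(x_i)=\gamma$ and $\delta_{i+1}(x_i)<\gamma$. Thus
  $A_i\in\sT_{(x_i,u_i)}$ and
  $\langle x_i-x_{i+1},u_{i+1}\rangle>0$. By \eqref{eq:conflict}, the
  pairs $(x_i,u_i)$ have neighbourhoods
  $U_i\subset U\cap(\inter P\times\mathbb S^{d-1})$ such that
  \begin{equation}
    \label{eq:adjacent}
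    \sT_{z'}\cap\sT_{z''}=\emptyset
    \quad\text{for all }z'\in U_i,\ z''\in U_{i+1}.
  \end{equation}

  Apply the induction hypothesis to $A_i\subset P$, the pair
  $(x_i,u_i)$ and its neighbourhood $U_i$. This gives a projection
  valuation $\Pi_i\ge\chi_{A_i}I$ supported by $P$, the monotone
  valuation $\phi_i=\langle\Pi_i\xi_{k-1},\xi_{k-1}\rangle$, and a
  group of $5^{k-1}$ pairs in $U_i$. Define
  \begin{displaymath}
    \Pi=\chi_PI-\sum_{i=1}^5E_i\otimes(\chi_PI-\Pi_i).
  \end{displaymath}
  If $K$ misses $P$, then $\Pi(K)=0$. If $K$ hits $P$, then the $i$th
  summand is the projection $E_i\otimes(I-\Pi_i(K))$, and it vanishes
  unless $K\cap P\subset P\setminus A_i$. By \eqref{eq:caps}, at most
  two summands are non-zero, and their indices are adjacent. They are
  orthogonal by \eqref{eq:umbrella}, so $\Pi(K)$ is a projection. If
  $K\subset L$ and $K$ hits $P$, then
  \begin{displaymath}
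    \Pi(L)-\Pi(K)=\sum_iE_i\otimes(\Pi_i(L)-\Pi_i(K))\ge0.
  \end{displaymath}
  If $K$ hits $A$, then it hits every $A_i$, and $\Pi(K)=I$. Thus
  $\Pi$ is a projection valuation supported by $B$, and
  $\Pi\ge\chi_AI$.

  Let $z_1,\dots,z_{5^k}$ be the pairs from all five groups. By
  \eqref{eq:umbrella},
  \begin{displaymath}
    \phi=(1-\sqrt5)\chi_P+5^{-1/2}\sum_{i=1}^5\phi_i.
  \end{displaymath}
  Let $z_j$ belong to the $i$th group. Its first component lies in
  $\inter P$, so $c_{\chi_P}(z_j)=0$. The valuations
  $\phi_1,\dots,\phi_5$ are monotone, and so
  Lemma~\ref{lemma:contact} gives
  $c_\phi(z_j)\ge5^{-1/2}c_{\phi_i}(z_j)\ge5^{-k/2}$. This is (i).
  Among any three residues modulo $5$, two are adjacent. Hence, by
  \eqref{eq:adjacent}, the pairs $z_j$ with $F\in\sT_{z_j}$ come from
  at most two groups. Each group contributes at most $2^{k-1}$ of
  them, which proves (ii).
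\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:counter}]
  Choose pairwise disjoint closed balls $W_k$, $k\ge1$, in the unit
  ball $W$. Apply Lemma~\ref{lemma:pentagon} with balls $A$ and $B$
  such that $A\subset\inter B$ and $B\subset\inter W_k$. Denote the
  resulting projection valuation by $\Pi_k$, and put
  $\phi_k=\langle\Pi_k\xi_k,\xi_k\rangle$. Then $0\le\phi_k\le1$,
  whereas \eqref{eq:lower} yields
  \begin{displaymath}
    \|\phi_k\|\ge\frac{5^k\,5^{-k/2}}{2^k}
    =\Big(\frac{\sqrt5}2\Big)^k.
  \end{displaymath}

  Let $\kappa_k$ be the uniform distribution on $B_{\eps_k}(0)$, and
  put
  \begin{displaymath}
    \tilde\phi_k(K)=\int\phi_k(K+y)\,\kappa_k(dy).
  \end{displaymath}
  This valuation is monotone. It is also continuous, being a finite
  linear combination of functions $K\mapsto\kappa_k(F+(-K))$ with
  convex bodies $F$. If $K\subset\inter P$ and $P\subset\inter L$,
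  then $\phi_k(K)\le\tilde\phi_k(P)\le\phi_k(L)$ for small $\eps_k$.
  Hence Lemma~\ref{lemma:limit} gives
  $\liminf_{\eps_k\downarrow0}\|\tilde\phi_k\|\ge\|\phi_k\|$. Fix
  $\eps_k$ so small that $B+B_{\eps_k}(0)\subset W_k$ and
  $\|\tilde\phi_k\|\ge\frac12(\sqrt5/2)^k$.

  The series $\phi=\sum_kk^{-2}\tilde\phi_k$ converges uniformly. So
  $\phi$ is a bounded continuous monotone valuation, $\phi=\phi_W$,
  and $\phi_{W_k}=k^{-2}\tilde\phi_k$. If $\mu$ represented $\phi$,
  then \eqref{eq:restriction} would give
  \begin{displaymath}
    |\mu|(\sC_W)\ge\|\phi_{W_k}\|
    \ge\frac1{2k^2}\Big(\frac{\sqrt5}2\Big)^k
  \end{displaymath}
  for all $k$, contrary to local finiteness.

  In the Hilbert space $\bigoplus_kL^2(\kappa_k;(\R^3)^{\otimes k})$,
  let $\Xi(K)$ be the vector whose $k$th component is the function
  $y\mapsto k^{-1}\Pi_k(K+y)\xi_k$. The map $\Xi$ is additive, its
  increments along every chain are orthogonal, and
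  $\|\Xi(K)\|^2=\phi(K)$. Let $G(K)$ be the value at $\Xi(K)$ of an
  isonormal Gaussian process on this space. Then $G$ is a Gaussian
  valuation with independent increments and variance $\phi$. Finally,
  $\E(G(M)-G(K))^2=\phi(M)-\phi(K)$ for $K\subset M$. Comparing $G(K)$
  and $G(L)$ with $G(\conv(K\cup L))$ shows that $G$ is mean-square
  continuous.
\end{proof}

Thus, for $d\ge3$, the deterministic part of \eqref{eq:IMV} cannot in
general be represented. Nor can the random part, once independence of
increments is dropped.

\begin{corollary}
  \label{cor:poisson}
  For $d\ge3$, there is a stationary isotropic ID random valuation
  with zero deterministic part, almost all of whose realisations are
  continuous, monotone and not representable in the form
  \eqref{eq:rep}.
\end{corollary}
\begin{proof}
  Take $\phi$ from Theorem~\ref{thr:counter}. Let $\{x_i\}$ be a
  homogeneous Poisson process in $\R^d$, marked by independent
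  uniformly distributed rotations $R_i$, and put
  $\Phi(K)=\sum_i\phi(R_i(K-x_i))$. The sum is locally finite. Almost
  surely, some $x_i$ is at distance more than $2$ from all other
  points. The restriction of $\Phi$ to $B_1(x_i)$ is then a congruent
  copy of $\phi$, and the claim follows from \eqref{eq:restriction}.
\end{proof}

\section{Integer-valued valuations}
\label{sec:integer}

The valuation in Theorem~\ref{thr:counter} is not integer-valued, so a
separate construction is needed for the question raised in
\cite{IMV25}. It uses the neighbourliness phenomenon in $\R^4$, which
is also a source of examples in the theory of unions of convex sets,
cf.\ \cite{KPS90}. The final counting step is the standard argument
for arc colourings of complete digraphs \cite{HE72}.

\begin{theorem}
  \label{thr:integer}
  For every $d\ge4$, there is a monotone $\sigma$-continuous valuation
  on $\Kd$ with values in $\{0,1,2\}$ which cannot be written as
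  $\sum_ka_k\chi_{F_k}$ with real coefficients $a_k$ and a locally
  finite family of sets $F_k\in\sC$.
\end{theorem}
\begin{proof}
  It suffices to treat $d=4$ and to consider
  $K\mapsto\phi(K\cap\R^4)$ in higher dimensions. Identify $\R^4$ with
  the affine space of monic real polynomials of degree four. Let $P$
  be the convex body of those polynomials which are non-negative on
  $\R$ and have all coefficients in $[-7,7]$. For $i\ge1$, put
  $t_i=2^{-i}$ and $\eps_i=(t_i^2/12)^2$, and consider the half-space
  $H_i=\{p\colon p(t_i)\ge\eps_i\}$.

  Each $p\in P$ lies outside at most two of the $H_i$. Indeed,
  $p=|q|^2$ on $\R$ for a monic complex quadratic $q$. For any set $S$
  of three indices, Lagrange's formula gives
  \begin{displaymath}
    1=\sum_{i\in S}\frac{q(t_i)}{\prod_{j\in S\setminus\{i\}}(t_i-t_j)}.
  \end{displaymath}
  Since $|t_i-t_j|\ge t_i/2$, the $i$th term has modulus less than
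  $1/3$ if $p\notin H_i$. This cannot happen for all $i\in S$.

  Define
  \begin{displaymath}
    \phi=2\chi_P-\sum_{i\ge1}(\chi_P-\chi_{P\cap H_i}).
  \end{displaymath}
  If $K$ misses $P$, then $\phi(K)=0$. Otherwise, $2-\phi(K)$ is the
  number of half-spaces $H_i$ missed by $K\cap P$, which is at most
  two. Thus $\phi$ is a monotone valuation with values in $\{0,1,2\}$.
  If $K_n\downarrow K$, then each of the finitely many half-spaces
  missed by a non-empty $K\cap P$ is eventually missed by $K_n\cap P$,
  and $K_n$ eventually misses $P$ if $K$ does. So $\phi$ is
  $\sigma$-continuous.

  For $i\ne j$, put $\delta=\min(\eps_i,\eps_j)/2$ and
  \begin{displaymath}
    p_{ij}(t)=(t-t_j)^2(t-s)^2+\delta,\qquad
    s=t_i+\frac{\sqrt{\eps_i-\delta}}{|t_i-t_j|}\in(0,1).
  \end{displaymath}
  Then $p_{ij}\in\inter P$, $p_{ij}\in\partial H_i$ and
  $p_{ij}\notin H_j$. Let $u_i$ be the outer unit normal of $H_i$. A
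  small ball centred at $p_{ij}$ lies in $P\setminus H_j$. Its caps in
  the direction $u_i$, as in Lemma~\ref{lemma:contact}, miss both
  $H_i$ and $H_j$, so $\phi$ vanishes on them. They miss no third
  half-space, so the ball itself misses only $H_j$, and $\phi$ equals
  $1$ on it. Hence $c_\phi(p_{ij},u_i)=1$.

  Suppose that $\phi=\sum_ka_k\chi_{F_k}$, where only finitely many
  $F_k$ hit $P$. Let $S_i$ be the set of those $k$ for which $F_k$
  hits $P$ and $F_k\subset H_i$. For $i\ne j$,
  Lemma~\ref{lemma:contact} provides $k$ with
  $F_k\in\sT_{(p_{ij},u_i)}$. Then $F_k\subset H_i$ and
  $p_{ij}\in F_k\setminus H_j$, so that $k\in S_i\setminus S_j$. Thus
  $S_1,S_2,\dots$ are pairwise distinct subsets of a finite set, which
  is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF11}
A.~Bernig and J.~H.~G. Fu.
Hermitian integral geometry.
\emph{Ann. of Math. (2)}, 173:907--945, 2011.

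\bibitem{CV77}
C.~Castaing and M.~Valadier.
\emph{Convex Analysis and Measurable Multifunctions}.
Lecture Notes in Mathematics 580. Springer, Berlin, 1977.

\bibitem{HE72}
C.~C. Harner and R.~C. Entringer.
Arc colorings of digraphs.
\emph{J. Combin. Theory Ser. B}, 13:219--225, 1972.

\bibitem{IMV25}
A.~Ilienko, I.~Molchanov, and T.~Vison\`a.
Integer-valued valuations.
arXiv:2502.21144, 2025.

\bibitem{IMV26}
A.~Ilienko, I.~Molchanov, and T.~Vison\`a.
Random valuations.
arXiv:2608.19976, 2026.

\bibitem{kelly}
F.~P. Kelly.
\emph{Reversibility and Stochastic Networks}.
Wiley, Chichester, 1979.

\bibitem{KCBS}
A.~A. Klyachko, M.~A. Can, S.~Binicio\u{g}lu, and A.~S. Shumovsky.
Simple test for hidden variables in spin-1 systems.
\emph{Phys. Rev. Lett.}, 101:020403, 2008.

\bibitem{KPS90}
M.~Kojman, M.~A. Perles, and S.~Shelah.
Sets in a Euclidean space which are not a countable union of convex
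subsets.
\emph{Israel J. Math.}, 70:313--342, 1990.

\bibitem{lovasz}
L.~Lov\'asz.
On the Shannon capacity of a graph.
\emph{IEEE Trans. Inform. Theory}, 25:1--7, 1979.

\bibitem{ma75}
G.~Matheron.
\emph{Random Sets and Integral Geometry}.
Wiley, New York, 1975.

\bibitem{rosinski}
J.~Rosi\'nski.
Representations and isomorphism identities for infinitely divisible
processes.
\emph{Ann. Probab.}, 46:3229--3274, 2018.

\bibitem{sato}
K.~Sato.
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, Cambridge, 1999.

\bibitem{schioppa}
A.~Schioppa.
Unrectifiable normal currents in Euclidean spaces.
arXiv:1608.01635, 2016.

\bibitem{S14}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Second edition. Cambridge University Press, Cambridge, 2014.

\bibitem{smirnov}
S.~K. Smirnov.
Decomposition of solenoidal vector charges into elementary solenoids,
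and the structure of normal one-dimensional flows.
\emph{St. Petersburg Math. J.}, 5:841--867, 1994.

\end{thebibliography}

\end{document}
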